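\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}

\begin{document}
\title[Homeomorphisms of self-similar sets]{Homeomorphisms of self-similar sets: undecidability and finite state rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The topology of a self-similar set of finite type is determined by a finite automaton. We first show that, nevertheless, the homeomorphism problem for planar sets $K=(K+D)/N$ with $D\subset\Z^2$ and the open set condition is $\Sigma^1_1$-complete. In particular it is undecidable, and two such sets can be homeomorphic without admitting a computable or bi-H\"older homeomorphism. Quasisymmetric and H\"older equivalence are undecidable as well. Then we show that two homeomorphic post-critically finite sets, connected or not, always admit a homeomorphism given by a finite transducer. As an application, two fractal gaskets are homeomorphic if and only if they are H\"older equivalent.
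\end{abstract}
\maketitle

\section{Introduction}

A basic problem of fractal geometry is to recognize from the defining data when two self-similar sets are related by a homeomorphism, a quasisymmetric map or a bi-Lipschitz map. For totally disconnected sets the topological question is trivial and the Lipschitz question has a rich theory \cite{FM,XX}. Much less is known in the presence of nontrivial components. Whyburn \cite{Wh} characterized the Sierpi\'nski carpet, Lau, Luo and Rao \cite{LLR} divided fractal squares into three topological classes, and some small families have been sorted out case by case; see the survey \cite{LR}.

Finite automata are a main tool here. Rao and Zhu \cite{RZ} used them to build a bi-Lipschitz map between two fractal squares. Huang, Wen, Yang and Zhu \cite{HWYZ} attached a topology automaton to every fractal gasket. Using a transducer, they gave a sufficient condition for the H\"older equivalence of certain gaskets whose nontrivial components are segments. Bandt \cite{Ba} took automata as generators of spaces and singled out the resulting isomorphism problems. Two questions underlie this work.
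\begin{itemize}
\item Can one decide from the automata whether two sets are homeomorphic?
\item If they are, is there a homeomorphism given by a transducer?
\end{itemize}
We show that both answers are negative already in the plane, and that the second answer is positive for all post-critically finite sets.

\begin{defn}
Let $N\ge2$ be an integer and let $D\subset\Z^2$ be finite and nonempty. The nonempty compact set $K$ with $K=(K+D)/N$ is called a \emph{lattice set}.
\end{defn}

Fractal squares are the case $D\subset\{0,\dots,N-1\}^2$. Every lattice set has a finite neighbor automaton, whose states are the integer vectors in $K-K$.

A decision problem is $\Sigma^1_1$ if it has the form ``there is a function $\N\to\N$ satisfying a given arithmetical condition''. It is \emph{$\Sigma^1_1$-complete} if moreover every such problem reduces to it computably. A complete problem lies outside the whole arithmetical hierarchy \cite{Ro}.

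\begin{thm}\label{A}
The homeomorphism problem for lattice sets satisfying the open set condition is $\Sigma^1_1$-complete. In particular, it is undecidable.
\end{thm}

Thus no criterion that quantifies only over finite objects, such as automata or finite approximations, characterizes homeomorphism.

\begin{coro}\label{mod}
There are two homeomorphic lattice sets with the open set condition for which no homeomorphism has, together with its inverse, a computable modulus of continuity. In particular, they are not H\"older equivalent.
\end{coro}

\begin{thm}\label{B}
From a Turing machine one can compute two lattice sets with the open set condition such that the following holds. If the machine halts, they are not homeomorphic. Otherwise there is a quasisymmetric, bi-H\"older homeomorphism between them. Hence quasisymmetric equivalence and H\"older equivalence are undecidable.
\end{thm}

Dube \cite{Du} and Jolivet and Kari \cite{JK} proved undecidability of intersection and interior properties of self-affine sets. Isomorphism of automatic structures is $\Sigma^1_1$-complete \cite{KNRS}. That result does not transfer directly, because drawing a graph in the plane creates crossings which a homeomorphism must respect.

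We turn to the positive result. We use Kigami's notion \cite{Ki} of a post-critically finite (p.c.f.) self-similar set. Codings of points are called \emph{addresses}.

\begin{defn}
A \emph{transducer} is a finite directed graph with initial states, whose edges are labeled by pairs of finite words, such that every cycle has a nonempty label on both sides. An infinite path from an initial state reads a pair of infinite words. A set $\Gamma\subset X\times Y$ is \emph{rational} if some transducer reads only pairs of addresses, and the points they code are exactly those of $\Gamma$. A map is \emph{rational} if its graph is.
\end{defn}

Following \cite{HWYZ}, the \emph{sharp separation condition} means that disjoint cylinders of the same level are at distance at least a fixed multiple of the smaller diameter.

\begin{thm}\label{C}
If two p.c.f.\ self-similar sets are homeomorphic, then there is a rational homeomorphism between them. If both satisfy the sharp separation condition, this homeomorphism is bi-H\"older.
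\end{thm}

A \emph{fractal gasket} is generated by positive homotheties which map a triangle to subtriangles meeting only at common vertices. It is p.c.f., and it satisfies the sharp separation condition by \cite[Lemma 4.2]{HWYZ}.

\begin{coro}
Two fractal gaskets are homeomorphic if and only if they are H\"older equivalent.
\end{coro}

The equivalence theorems for p.c.f.\ sets in \cite{RWY,TYD} compare systems with the same combinatorics. Theorem \ref{C} assumes no relation between the two systems.

Here is the idea of Theorem \ref{A}. A family of parallel segments indexed by $\Z$ can be shifted by any integer, and two such families can cross while being shifted independently. We regard the shifts as unknowns and force linear equations among them. A random choice of digits then makes the resulting continuum a component of a lattice set. For Theorem \ref{C}, we show that any homeomorphism carries a suitable decomposition of one set to a family describable by finitely many subsets of the coding tree of the other. Rabin's theorem replaces these subsets by regular ones. This plan is modeled on Courcelle's treatment of equational graphs \cite{Co}; see also \cite{Bar} for monadic logic on self-similar graphs.

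\medskip
\noindent\textbf{Open question:} \emph{Does Theorem \ref{A} hold for connected lattice sets, or for fractal squares? Does Theorem \ref{B} hold for Lipschitz equivalence?} Our construction does not settle these cases.
\medskip

Sections \ref{s2}--\ref{s4} pass from trees to equations, then to continua, and then to lattice sets. Theorems \ref{A} and \ref{B} are proved in Section \ref{s5}. The rest of the paper is independent of this part. Sections \ref{s6} and \ref{s7} contain tools, Section \ref{s8} treats connected p.c.f.\ sets, and Theorem \ref{C} is proved in Section \ref{s9}.

\section{\textbf{Linear equations presented by automata}}\label{s2}

A \emph{ternary system} is a computable map $a:\N\times\{1,2,3\}\to\N$. It stands for the following equations in integer unknowns:
$$x_0=1,\qquad x_{a(n,2)}=x_{a(n,1)}+x_{a(n,3)}\quad(n\in\N).$$
We code trees by divisibility, as is customary for abelian groups \cite{DM}.

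\begin{lem}\label{tree}
From a primitive recursive tree $T\subset\N^*$ one can compute a ternary system which is solvable if and only if $T$ has an infinite path.
\end{lem}

\begin{proof}
Put $p_k=3$ for even $k$ and $p_k=2$ for odd $k$. Let $\tau$ range over the finite sequences of pairs $(i,n)$ with $0\le i<n$, and let $\bar\tau$ be the sequence of first coordinates. Consider the equations
$$y_\emptyset=1+2z,\qquad y_\tau=0\ \ (\bar\tau\notin T),\qquad y_\tau=p_{|\tau|}^{\,n}z_{\tau,n}+\sum_{i<n}y_{\tau(i,n)}\ \ (n\ge1).$$
In a solution $y_\emptyset\neq0$. If $y_\tau\ne0$, some $p_{|\tau|}^n$ does not divide it, so some $y_{\tau(i,n)}\ne0$. This produces an infinite path of $T$.

Conversely, let $(b_0,b_1,\dots)$ be a path. Put $y_\tau=0$ unless $\bar\tau$ is a prefix of it. We choose the other values inductively so that $p_k^{b_k}$ divides $y_\tau$ for $k=|\tau|$, starting with $y_\emptyset=3^{b_0}$. For $n\le b_k$ the equation indexed by $(\tau,n)$ is then solvable in $z_{\tau,n}$. For $n>b_k$, choose $y_{\tau(b_k,n)}$ congruent to $y_\tau$ modulo $p_k^n$ and to $0$ modulo $p_{k+1}^{b_{k+1}}$.

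Finally, any computable list of linear equations can be made ternary. Write constants as multiples of $x_0$, express $x=0$ by $x=x+x$, and introduce unknowns for partial sums.
\end{proof}

Let $V=\{0,1\}^*\times\{1,2,3\}$. A relation on words is \emph{automatic} if it is recognized by a finite automaton reading them in parallel. As in \cite{KNRS}, configuration graphs turn computable data into automatic data.

\begin{lem}\label{slots}
From a ternary system one can compute a regular set $\cU\subset\{0,1\}^*$, an element $v_0\in V$ and an automatic relation $R\subset V^2$, relating words of boundedly different lengths, such that the system is solvable if and only if
\begin{equation}\label{sys}
x_{v_0}=1,\quad x_v=x_{v'}\ \ ((v,v')\in R),\quad x_{(u,2)}=x_{(u,1)}+x_{(u,3)}\ \ (u\in\cU)
\end{equation}
is solvable in integers. If $a\equiv1$, then \eqref{sys} has a \emph{small} solution, that is, one with values in $\{0,1\}$ which vanishes on $\cU\times\{1,2,3\}$.
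\end{lem}

\begin{proof}
Take a deterministic Turing machine which runs from an initial configuration $I_{n,k}$ to a halting configuration $H_{a(n,k)}$, numbers being written in unary. Code configurations by binary words beginning with $0$, using $B$ bits per symbol. Let $\cU=\{1^{Bn};\,n\in\N\}$ and $v_0=(H_0,1)$. Let $R$ relate $(1^{Bn},k)$ to $(I_{n,k},1)$, and $(c,1)$ to $(c',1)$ whenever $c'$ is the successor of a configuration $c$.

A solution of \eqref{sys} gives the solution $x_j=x_{(H_j,1)}$ of the ternary system. Conversely, given $(x_j)$, assign $x_j$ to every $v$ from which a directed $R$-path, possibly empty, leads to $(H_j,1)$. Assign $0$ to all other $v$. By determinism this is well defined, and it solves \eqref{sys}. If $a\equiv 1$, apply this to $(1,0,0,\dots)$.
\end{proof}

\section{\textbf{Planar continua associated with a linear system}}\label{s3}

The \emph{residuals of order $n$} of a compact set $E\subset[0,1]^2$ are the nonempty sets $(2^nE-z)\cap[0,1]^2$ with $z\in\{0,\dots,2^n-1\}^2$. We call $E$ \emph{automatic} if it has finitely many residuals in all. It is then specified by the finite table of their residuals of order one.

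\begin{prop}\label{pic}
From \eqref{sys} one can compute nondegenerate, nowhere dense automatic continua $E^0,E^1$ such that:

\emph{(i)} they are homeomorphic if and only if \eqref{sys} is solvable;

\emph{(ii)} they are Lipschitz equivalent if \eqref{sys} has a small solution;

\emph{(iii)} neither is homeomorphic to a component of a residual of order at least $3$ of $E^0$ or $E^1$.
\end{prop}

Let $\theta:\R\to(-1,1)$ be the odd function with $\theta(i)=1-2^{-i}$ for $i\in\N$ which is affine between consecutive integers.

\subsection{The adder}
We use the hexagonal compactification of the triangular lattice, familiar from toric geometry. Indices are taken modulo $6$. Let $e_k=\exp(k\pi\mathbf i/3)$, and let $\Lambda\subset\mathbb C$ be the union of the edges of the triangular lattice they generate. Let $\lambda_k$ be the real linear form with $\lambda_k(e_k)=0$ and $\lambda_k(e_{k\pm1})=\pm1$. Then $\lambda_2=\lambda_1+\lambda_3$, and $(\lambda_1,\lambda_3)$ maps the lattice onto $\Z^2$.

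Regard $\Pi=[0,3]\times[-1,0]$ as a hexagon with center $O$ and vertices
$$P_0,\dots,P_5=(0,0),\ (1,0),\ (2,0),\ (3,0),\ (3,-1),\ (0,-1).$$
Let $M_k$ be the midpoint of $[P_{k-1},P_k]$, and parametrize this side by $\sigma_k(y)=M_k+\theta(y)(P_k-M_k)$. Let $\psi_k:[0,1]^2\to\Pi$ send $(0,0),(1,0),(1,1),(0,1)$ to $O,M_k,P_k,M_{k+1}$ and be affine on both sides of the main diagonal. Then
$$\Psi_0(\alpha e_k+\beta e_{k+1})=\psi_k(\theta(\alpha),\theta(\beta))\qquad(\alpha,\beta\ge0)$$
is a homeomorphism of $\mathbb C$ onto the interior of $\Pi$. We have $\Psi_0(z)\to\sigma_k(y)$ exactly when $z\to\infty$ in direction $e_k$ and $\lambda_k(z)\to y$. We have $\Psi_0(\alpha e_k+\beta e_{k+1})\to P_k$ exactly when $\alpha,\beta\to+\infty$. Hence translation by a lattice vector $t$, conjugated by $\Psi_0$, extends to a homeomorphism of $\Pi$ satisfying
\begin{equation}\label{shift}
\sigma_k(y)\longmapsto\sigma_k(y+\lambda_k(t)).
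\end{equation}

In the coordinates $\psi_k$, the edges of $\Psi_0(\Lambda)$ are the sides and one diagonal of each rectangle $[\theta(i),\theta(i+1)]\times[\theta(j),\theta(j+1)]$. To have finitely many slopes, replace each diagonal by a path with the same ends. The path goes at $45^\circ$ to the long midline of the rectangle, follows the midline, and leaves it at $45^\circ$. Traversing these paths at constant speed gives an embedding $\Psi$ of $\Lambda$. The displacement is at most a constant times the short side of the rectangle, so $|\Psi(z)-\Psi_0(z)|\to0$ as $z\to\infty$.

The \emph{adder} is the continuum $\Delta=\Psi(\Lambda)\cup\partial\Pi$.

\begin{lem}\label{adder}
Let $x_1,x_2,x_3\in\Z$. If $x_2=x_1+x_3$, some homeomorphism of $\Delta$ maps $\sigma_k(y)$ to $\sigma_k(y+x_k)$ for $k=1,2,3$ and all $y\in\R$. Conversely, if a homeomorphism of $\Delta$ does so for all $y\in\Z$, then $x_2=x_1+x_3$.
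\end{lem}

\begin{proof}
Since $\Psi-\Psi_0$ vanishes at infinity, a lattice translation conjugated by $\Psi$ also extends by \eqref{shift}. This proves the first assertion.

The set $\Psi(\Lambda)$ consists of the points of $\Delta$ having a finite graph as a neighborhood. So a homeomorphism induces an automorphism of the triangular lattice graph, which is an affine map. The lattice ray with direction $e_k$ on the line $\lambda_k=j$ converges to $\sigma_k(j)$. Under the hypothesis, the affine map therefore preserves the directions $e_1,e_2,e_3$. It is a translation by some $t$, and $\lambda_k(t)=x_k$.
\end{proof}

\subsection{Construction of the continua}
For $v=(u,k)\in V$ with $u=u_1\dots u_n$ put
$$J_v=\sum_{i=1}^n 7u_i8^{-i}+8^{-n-1}[k+1,k+2].$$
The intervals $I_u=J_{(u,1)}\cup J_{(u,2)}\cup J_{(u,3)}$ are pairwise disjoint. Let $s_v(y)$ be the midpoint of $J_v$ plus $\theta(y)|J_v|/2$. Let $S$ be the closure of $\{s_v(i);\,v\in V,\,i\in\Z\}$. It is nowhere dense, it contains $0$ and $1$, and its isolated points are the $s_v(i)$. Order $V$ by length and then lexicographically. This order $\prec$ is automatic and has type $\omega$.

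For $\varepsilon\in\{0,1\}$, the set $E^\varepsilon$ is the union of the following parts.

(a) The \emph{grid} $G=(S\times[0,1])\cup([0,1]\times S)$.

(b) For each $u\in\cU$, the homothetic copy of $\Delta$ lying below the grid with top side $I_u\times\{0\}$.

(c) \emph{Hairs}, attached at the following \emph{roots}. If $s$ is isolated in $S$ and $m$ is the midpoint of a gap of $S$, then $(s,m)$ carries one hair and $(m,s)$ carries two. If $s=s_v(i)$ and $t=s_{v'}(j)$, then $(s,t)$ carries $3+\chi_1+2\chi_2+4\chi_3+8\chi_4$ hairs, where $\chi_1,\dots,\chi_4$ are the truth values of
\begin{equation}\label{pred}
s=t;\qquad v\prec v';\qquad (v,v')\in R\text{ and }i=j;\qquad s=t=s_{v_0}(\varepsilon).
\end{equation}
The $r$-th hair at $p=(p_1,p_2)$ is the segment from $p$ to $p+2^{-10}\rho(p)(1,r)$, where $\rho(p)=\min_i\operatorname{dist}(p_i,S\setminus\{p_i\})$.

(d) The sets $(1,1)+\frac14T$ and $(-\frac14,1)+\frac14T$, where $T$ is the Sierpi\'nski gasket with vertices $(0,0),(1,0),(0,1)$.

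Distinct roots $p,p'$ are at distance at least $\max(\rho(p),\rho(p'))/2$, and hairs at $p$ are shorter than $\rho(p)/50$. So there is $c>0$ such that
\begin{equation}\label{cone}
\operatorname{dist}(z,E^\varepsilon\setminus H)\ge c|z-p|\quad\text{for $z$ on a hair $H$ with root $p$.}
\end{equation}
Hairs and adders form null sequences attached to $G$, so $E^\varepsilon$ is a continuum. It is nowhere dense by Baire's theorem. We place it in the unit square by $z\mapsto(z+(1,1))/4$, but use the old coordinates except when speaking of residuals.

\begin{proof}[\textbf{Proof of Proposition \ref{pic}}]
\emph{Automaticity.} Consider relations on real numbers whose binary expansions are recognized by B\"uchi automata. They include addition, order and the set of powers of $2$, and they are effectively closed under first-order definitions \cite{BRW}. Represent $v$ by the endpoints of $J_v$. Then $V,\cU,R$ and $\prec$ are such relations, and so is $T$.

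The points $s_v(i)$ are those whose distance to the nearer end of $J_v$ is a power of $2$. For $(v,v')\in R$ the ratio $|J_v|/|J_{v'}|$ takes finitely many values, and for each value $i=j$ is a linear condition on $s_v(i),s_{v'}(j)$ and the endpoints. The adder below $I_u$ is defined from $I_u$ and the powers of $2$ by rational linear conditions. The hairs are defined similarly. So the expansions of points of $E^\varepsilon$ form a computable B\"uchi language. Such a language has finitely many left quotients, which can be computed, and these give the residuals.

\emph{A solution gives a homeomorphism.} Let $f:\R\to\R$ map $s_v(y)$ to $s_v(y+x_v)$ and fix all other points. It is a homeomorphism which preserves $S$ and is affine on each gap. By \eqref{sys} and \eqref{pred}, $f\times f$ maps $G$ onto $G$ and sends each root of $E^0$ to a root of $E^1$ with equally many hairs. Extend it affinely to the hairs, by Lemma \ref{adder} to the adders, and by the identity to the gaskets. The attached sets form null sequences, so the extension is a homeomorphism.

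If the solution is small, then $f$ has slopes in $\{\frac12,1,2\}$, and $f\times f$ fixes the adders and gaskets pointwise. Use the identity on the adders. The lengths of hairs change by a factor of at most $2$. By \eqref{cone}, the distance of two points not on a common hair is comparable to the length of the broken line through their roots, a point off the hairs being its own root. This proves (ii).

\emph{A homeomorphism gives a solution.} Let $h:E^0\to E^1$ be a homeomorphism. Call a point \emph{ordinary} if it has a neighborhood which is an open arc. The tips of hairs are the only points that are the end point of a half-open arc neighborhood. So $h$ preserves hairs, roots and the numbers of hairs.

Take the components of the set of ordinary points which end at a root with one hair and do not lie in that hair. Their union has closure $S\times[0,1]$. Thus $h$ preserves this set, and similarly $[0,1]\times S$. It permutes the components of each, so $h(s,t)=(f(s),g(t))$ on $S\times S$ for two monotone homeomorphisms $f,g$ of $S$.

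By $\chi_1$ we have $f=g$. By $\chi_2$, the map $f$ induces an automorphism of $(V,\prec)$, which must be trivial. Hence $f$ is increasing, and $f(s_v(i))=s_v(i+x_v)$ for some integers $x_v$. Now $\chi_3$ gives $x_v=x_{v'}$ on $R$, and $\chi_4$ gives $x_{v_0}=1$. Finally, $h$ preserves $G$ and each $I_u\times\{0\}$. For $u\in\cU$, exactly one component of $E^\varepsilon\setminus G$ has this segment in its closure, and that closure is the adder. Lemma \ref{adder} gives the remaining equations. This proves (i).

\emph{Proof of} (iii). For a space $X$, let $B(X)$ be the union of its subsets homeomorphic to $T$. Apart from the two gaskets, $E^\varepsilon$ is covered by countably many closed sets containing no triod, namely $S\times[0,1]$, $[0,1]\times S$ and segments. Every nonempty open subset of $T$ contains a triod. By Baire's theorem, $B(E^\varepsilon)$ is the union of the two gaskets, and so it is disconnected.

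A dyadic square of order at least $3$ meets at most one gasket. Up to part of its boundary, the intersection is empty or a single copy of $T$. The same argument shows that $B(X)$ is empty or connected for each component $X$ of the corresponding residual.
\end{proof}

\section{\textbf{From automatic sets to self-similar sets}}\label{s4}

\begin{prop}\label{transfer}
Let $E^0,E^1$ be nondegenerate, nowhere dense automatic continua satisfying Proposition \ref{pic}(iii). One can compute lattice sets $K^0,K^1$ with the open set condition which are homeomorphic if and only if $E^0,E^1$ are. If $E^0,E^1$ are Lipschitz equivalent, there is a quasisymmetric, bi-H\"older homeomorphism $K^0\to K^1$.
\end{prop}

Let $E_1,\dots,E_r$ be the residuals of order at least $3$ of the two continua. Let $E_0$ stand for $E^0$ or $E^1$, according to which lattice set is being built. We shall place several translates of each $E_j$ far apart. A small copy of the whole set then supplies the required part of $E_j$, and its other parts must be kept out of the way.

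\subsection{Choice of the digits}
For a large power $N$ of $2$, let $U$ be the set of $q\in\{0,\dots,N-1\}^2$ such that $(q+[0,1]^2)/N$ meets one of $E^0,E^1,E_1,\dots,E_r$. For some fixed order, each of these sets misses a closed dyadic square of that order. Iterating, we get $\#U\le CN^{2-\delta}$ with $C,\delta>0$ independent of $N$. Call two integer vectors \emph{close} if their difference is congruent modulo $N$ to a point of $[-2,2]^2$.

\begin{lem}\label{random}
There is $M$ with the following property. Put $A=\{0,\dots,r\}\times\{1,\dots,M\}$. For all large $N$ there are integer vectors $p_a\in[0,N/100]^2$, $a\in A$, and a map $c:U\to\{1,\dots,M\}$ such that, with
$$T_q=\{q+p_b-p_{(j,c(q))};\ 0\le j\le r,\ b\in A,\ b\ne(j,c(q))\},$$

\emph{(i)} no point of $T_q$ is close to a point of $U$, or to a point of $T_{q'}$ with $q'\neq q$;

\emph{(ii)} $p_a,p_b$ are not close if $a\neq b$, and $c(q)\neq c(q')$ if $q\ne q'$ are close.
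\end{lem}

\begin{proof}
Fix an integer $k>2/\delta$ and $M>4k+25(16k^2+1)$. Choose the $p_a$ independently and uniformly. For $q\in U$, let $\Phi_q$ be the set of nonzero linear forms $L=p_{a_1}-p_{a_2}+p_{a_3}-p_{a_4}$ for which $q+L$ is close to a point of $U$.

Given $k$ linearly independent forms, choose $k$ variables with a nonzero minor and condition on the others. The values of the forms then determine these $k$ variables. Each form has at most $25\#U$ values that put it in $\Phi_q$. So all $k$ forms lie in $\Phi_q$ with probability $O(N^{-k\delta})$. The number of forms is independent of $N$, and $\#U\le N^2$. Hence for large $N$ we can choose the $p_a$ pairwise not close and with every $\Phi_q$ of rank less than $k$. Then $\Phi_q$ involves fewer than $4k$ variables.

Join distinct $q,q'\in U$ if $q'$ is close to $q+p_b-p_{b'}$ for some $b,b'$. The form $p_b-p_{b'}$ is then zero or in $\Phi_q$, so this graph has degree at most $25(16k^2+1)$. Choose $c(q)$ greedily so that joined points get different values and no variable $p_{(j,c(q))}$ occurs in $\Phi_q$. This gives (ii) and the first part of (i).

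Suppose $q+p_b-p_{(j,c(q))}\in T_q$ is close to $q'+p_{b'}-p_{(j',c(q'))}\in T_{q'}$, where $q\neq q'$. The form $p_b-p_{(j,c(q))}-p_{b'}+p_{(j',c(q'))}$ is zero or in $\Phi_q$, so the variable $p_{(j,c(q))}$ cancels. This forces $(j,c(q))=(j',c(q'))$. Then $q,q'$ are joined and $c(q)=c(q')$, a contradiction.
\end{proof}

Such data can be found by search. We also require $N\ge100$ and $N\operatorname{diam}E^\varepsilon>10$. For $a=(j,l)\in A$, let $U_a\subset U$ index the squares meeting $E_j$. For $q\in U_a$ put $a_q=(j',c(q))$, where $j'\geq 1$ is the index of the residual of $E_j$ at $q$. Define nonempty compact sets $K_a$ by the graph-directed equations
\begin{equation}\label{gd}
NK_a=\bigcup_{q\in U_a}\ \bigcup_{b\in A}\,(q+p_b-p_{a_q}+K_b).
\end{equation}
They lie in $[-\frac1{10},\frac{11}{10}]^2$, since all the maps send this square into itself. The set $K=\bigcup_a(p_a+K_a)$ is the lattice set with digits
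$$D=\{Np_a+q-p_{a_q};\ a\in A,\ q\in U_a\}.$$

\begin{lem}
$K$ satisfies the open set condition.
\end{lem}

\begin{proof}
We show by induction that $\sum_{i=1}^nN^{n-i}d_i+p_b$ determines $d_1,\dots,d_n\in D$ and $b$. For $n=0$ this is Lemma \ref{random}(ii). At stage $n+1$ the vector equals $Nz+q+p_b-p_{a_q}$, where $z$ is the vector of stage $n$ belonging to $(d_1,\dots,d_n,a)$. By Lemma \ref{random}(i), its residue modulo $N$ determines $q$. The coordinates of $p_b-p_{a_q}$ are at most $N/100$ in size, so $z$ is determined. Hence so are $d_1,\dots,d_n,a$ and finally $b$.

Thus distinct words of equal length give maps which differ by a nonzero integer translation after rescaling. The identity is therefore not in the closure of the neighbor maps. This is equivalent to the open set condition \cite{BG,Sc}.
\end{proof}

\subsection{Satellites}
Call the terms of \eqref{gd} with $b=a_q$ \emph{main} terms, and keep substituting \eqref{gd} into main terms only. Those of level $n$ correspond to the squares of side $N^{-n}$ meeting $E_j$, and their unions decrease to $E_j$. Any other term $(z+K_b)/N^n$ produced at step $n$ is a \emph{satellite of level $n$ and type $b$}. So $K_a$ is the union of its \emph{core} $E_j$ and its satellites. The following facts hold.

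\smallskip
(S1) A satellite $P$ of level $n$ is at distance at least $N^{-n}$ from $K_a\setminus P$. It lies within $N^{1-n}$ of a point $\hat P$ of the core.

(S2) If the core is $E_0$, then for each $x\in E_0$, each $n\geq 1$ and each $b$, a satellite of level $n$ and type $b$ lies within $N^{1-n}$ of $x$.
\smallskip

Indeed, the position $z$ of a satellite differs by at least $3$ in some coordinate from that of every other term of its level. This follows from Lemma \ref{random}, except for two terms with the same $q$ and different parents, which are at least $N/2$ apart. The core and the deeper satellites lie in the main terms, and (S1) follows. For (S2), a square containing $x$ has an adjacent square meeting the continuum $E_0$. These have different values of $c$, so every type occurs among their satellites.

\begin{proof}[\textbf{Proof of Proposition \ref{transfer}}]
Let $K^\varepsilon$ be the set built with $E_0=E^\varepsilon$. Its \emph{parts} are $K^\varepsilon$, the sets $p_a+K^\varepsilon_a$, their satellites, the satellites of those, and so on. All parts are clopen. A point lies either in the core of exactly one part, or in an infinite shrinking sequence of parts. So the nondegenerate components of $K^\varepsilon$ are those of the cores. If $K^0$ and $K^1$ are homeomorphic, the component $E^0$ is homeomorphic to one of these in $K^1$. By the hypothesis, it is homeomorphic to $E^1$.

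Conversely, let $g:E^0\to E^1$ be a homeomorphism. We extend it in the manner of Knaster and Reichbach \cite{KR}. Let $a=(0,l)$. By (S2), we can inject the satellites of $K^0_a$ into those of $K^1_a$, preserving types, so that the distance from $g(\hat P)$ to the image of $P$ tends to $0$. Do the same for $g^{-1}$. The Schr\"oder--Bernstein construction gives a bijection $\beta$ which agrees at each satellite with the first injection or the inverse of the second. Hence $P_i\to x\in E^0$ implies $\beta(P_i)\to g(x)$. For the other $a$, the cores and the positions of satellites in $K^0_a,K^1_a$ agree, and we use the identity for $g$ and $\beta$.

Applying these rules recursively, we match all parts and map their cores. A point in a shrinking sequence of parts is sent to the intersection of the matched sequence. This gives a bijection $F:K^0\to K^1$. It is continuous at core points by the property of $\beta$, and at other points because parts are clopen. So it is a homeomorphism.

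Now let $g$ be bi-Lipschitz. By (S2) and connectedness, at least $c'N^k$ satellites of level $n+k$ and of any given type lie within $N^{-n}$ of $g(\hat P)$, for large $k$ and a constant $c'>0$. The number of level $n$ satellites $P'$ with $|g(\hat P')-g(\hat P)|\le2N^{-n}$ is bounded independently of $n$ and $k$. So for a large fixed $k$, both injections can be chosen greedily to raise levels by exactly $k$. Then $\beta$ changes levels by $\pm k$, and $\beta(P)$ lies within $O(N^{-n})$ of $g(\hat P)$.

For $x$ in a satellite $P$ of level $n$ put $\hat x=\hat P$ and $\sigma(x)=N^{-n}$. On the core put $\hat x=x$ and $\sigma(x)=0$. If $x,y\in K_a$ are not in a common satellite, (S1) gives
$$|x-y|\asymp|\hat x-\hat y|+\sigma(x)+\sigma(y).$$
Let $P_{xy}$ be the smallest part containing $x\ne y$, and let $\rho(P)$ be the ratio of the scales of $F(P)$ and $P$. It follows that $|Fx-Fy|\asymp\rho(P_{xy})|x-y|$ with uniform constants. Moreover, $\rho$ changes by a factor of at most $N^k$ in each generation.

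For distinct $x,y,z$ put $t=|x-y|/|x-z|$ and $t'=|Fx-Fy|/|Fx-Fz|$. If $P_{xy}=P_{xz}$, then $t'\le Ct$. If $P_{xz}$ lies $m\ge1$ generations below $P_{xy}$, then $N^m\le Ct$ by (S1), so $t'\le CN^{km}t\le C't^{k+1}$. In the remaining case the same estimate for $F^{-1}$, with $y,z$ exchanged, gives $t'\le Ct^{1/(k+1)}$. Thus $F$ is quasisymmetric with power distortion. Taking $|x-z|\ge\frac12\operatorname{diam}K^0$ shows that $F$ is H\"older, and the same holds for $F^{-1}$.
\end{proof}

\section{\textbf{Proof of Theorem \ref{A} and Theorem \ref{B}}}\label{s5}

\begin{proof}[\textbf{Proof of Theorem \ref{A}}]
A closed subset of $K\times K'$ is coded by the set of rational boxes that miss it. By compactness, being the graph of a bijection is an arithmetical property of the code. The open set condition is arithmetical too, since it says that digit expansions of equal length are distinct. So the problem is $\Sigma^1_1$. Existence of an infinite path in a primitive recursive tree is $\Sigma^1_1$-complete \cite[Chapter 16]{Ro}. It reduces to our problem by Lemmas \ref{tree} and \ref{slots} and Propositions \ref{pic} and \ref{transfer}.
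\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{mod}}]
Say that $h$ has modulus $\mu:\N\to\N$ if $|x-y|<2^{-\mu(n)}$ implies $|hx-hy|\le2^{-n}$, and likewise for $h^{-1}$. The graphs of such homeomorphisms form a subset of the compact hyperspace of $K\times K'$ which is effectively closed relative to $\mu$. Its nonemptiness is arithmetical in $\mu$. So the pairs admitting a homeomorphism with computable modulus form an arithmetical set. By Theorem \ref{A}, it is not the set of all homeomorphic pairs.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{B}}]
Put $a(n,k)=0$ if the machine halts within $n$ steps, and $a(n,k)=1$ otherwise. If it halts, the system contains $x_0=x_0+x_0$ and is unsolvable. If not, \eqref{sys} has a small solution. Apply Propositions \ref{pic} and \ref{transfer}.
\end{proof}

\section{\textbf{P.c.f.\ systems and transducers}}\label{s6}

\begin{defn}
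A \emph{p.c.f.\ system} consists of a finite directed graph with edge set $\Sigma$, a nonempty compact metric space $X_c$ with a finite subset $\partial X_c$ for each state $c$, and an embedding $\varphi_e:X_{c'}\to X_c$ for each edge $e$ from $c$ to $c'$. We require the following.

(i) $X_c$ is the union of the sets $\varphi_e(X_{c'})$. Each of them meets the others and $\partial X_c$ only in $\varphi_e(\partial X_{c'})$.

(ii) The diameters of the images along paths of length $n$ tend to $0$, and the coding maps $\pi$ are finite-to-one.

A root state with empty boundary and no incoming edge is fixed, and $X$ denotes its space.
\end{defn}

A p.c.f.\ self-similar set is an example: take a root and one more state, whose boundary is the image of the post-critical set.

A \emph{node} is a finite path $w$ from the root. It gives a \emph{cell} $X_w$ of \emph{level} $|w|$, with boundary $\partial X_w$ and open \emph{interior} $X_w^\circ=X_w\setminus\partial X_w$. The boundary points of cells of level $n$ are the \emph{vertices of level $n$}. They are not interior to any cell of level $n$ or more. If a point has several addresses, each consists of their longest common prefix, one more letter, and an address of a boundary point. So the number of addresses is bounded. By (i), the relation $\pi(\mathbf x)=\pi(\mathbf y)$ is recognized by a finite automaton. Composing with it, we can \emph{saturate} a transducer, so that it reads all addresses of the pairs it codes.

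\begin{lem}\label{holder}
A rational homeomorphism $h$ between p.c.f.\ self-similar sets with the sharp separation condition is bi-H\"older.
\end{lem}

\begin{proof}
Take a saturated transducer with $q$ states whose labels have at most one letter on each side. Let $x,x'\in X_w$ with $|w|=n>q^2$, and take two paths reading addresses of them that begin with $w$. Consider the pairs of states reached after the same number of letters. Some pair repeats within the last $q^2$ letters of $w$. Repeating both loops forever gives two paths with the same first label, so their second labels code the same point. These share at least $cn-C$ initial letters with the original second labels, for constants $c,C>0$, because cycles have nonempty labels. Hence $\operatorname{diam}h(X_w)$ decays exponentially in $n$.

By sharp separation, points at distance less than a suitable $c\lambda^n$ lie in intersecting cells of level $n$. So $h$ is H\"older, and so is $h^{-1}$.
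\end{proof}

\subsection{Definability}
\emph{Definable} means definable in monadic second-order logic on the tree $\Sigma^*$. We represent a point by an address, and a closed set by the nodes whose cells meet it. Properties expressed by quantifying over points and closed sets, such as connectedness, separation and finiteness, are then definable. A finite index attached to a node is treated as an extra letter.

A relation on finite words is \emph{rational} if it is accepted by a finite automaton labeled by pairs of words. Rational relations are closed under union, concatenation, inverse and composition. We use three standard facts.

\smallskip
(D1) A satisfiable formula is satisfied by regular sets. The definable sets of nodes are the regular sets, and the definable sets of infinite words are the B\"uchi languages \cite{Ra1,Ra2}. In particular, a definable infinite word is eventually periodic.

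(D2) For a formula $\psi$, the family $\{\bar Z;\,\psi(w,w\bar Z)\}$ of tuples of sets takes finitely many values as $w$ varies, each on a regular set of $w$. Indeed, it is determined by the states that a tree automaton for $\psi$ can have at $w$ in a run accepting outside the subtree at $w$.

(D3) A definable binary relation on nodes is a finite union of sets $\{(wu,wv);\,w\in W,u\in U,v\in V\}$ with $W,U,V$ regular \cite{LS}. In particular, it is rational.
\smallskip

The \emph{shape} of an object lying below $w$ is what remains when $w$ is deleted from its addresses. By (D2), if each node definably carries finitely many such objects, there are finitely many shapes in all. By (D1), each shape is definable. We may also refine the states so that the pull-back of a given definable set to a cell depends only on its state. In particular, a nonempty definable closed subset is again a p.c.f.\ system.

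We can quantify over countable sets of points or addresses as follows. Choose one address per element and enumerate these addresses. The \emph{tag} of an element is the shortest prefix of its address that is not a prefix of an earlier one. The rays following the addresses from their tags are disjoint. So the set is coded by the tags and the union of the rays, and its subsets are coded by sets of tags. For a regular code, the rays have finitely many shapes, all eventually periodic.

\subsection{Assembling a homeomorphism}
A \emph{hierarchy} in $X$ is a family of compact sets $P$ with the following structure. Each $P$ has a finite enumerated subset $\partial P$, with $P^\circ=P\setminus\partial P\neq\emptyset$, and a \emph{home} $w(P)$, a node whose cell contains $P$. Each node is the home of finitely many members. Each $P$ has a closed \emph{core} and a family of \emph{children} $P_i$, which are members whose homes extend $w(P)$. The sets $P_i^\circ$ are open in $P$, are properly contained in $P^\circ$, and partition the complement of the core. The core contains $\partial P$ and all $\partial P_i$.

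\begin{lem}\label{assemble}
Take hierarchies in $X$ and $Y$ and a set of \emph{matched} pairs $(P,Q)$, divided into finitely many classes. Suppose each matched pair has a homeomorphism $g$ of the cores and a bijection $P_i\mapsto Q_i$ of the children such that:

\emph{(i)} $(P_i,Q_i)$ is matched, and $g$ maps $\partial P$ to $\partial Q$ and $\partial P_i$ to $\partial Q_i$ in the given order;

\emph{(ii)} if a sequence of distinct children $P_i$ converges to $x$, then $Q_i\to g(x)$;

\emph{(iii)} with the prefixes $w(P),w(Q)$ deleted, the graph of $g$ is rational, and so is the set of pairs $(w(P_i),w(Q_i))$ of each class. These data depend only on the class of $(P,Q)$.

Then each matched pair has a rational homeomorphism which extends all the maps $g$ of its descendants and sends descendants to their partners.
\end{lem}

\begin{proof}
Descendants are distinct members, so their diameters tend to $0$. Let $\Gamma_n$ be the union of the graphs of $g$ for the generations below $n$ and of the products $P'\times Q'$ for the pairs of generation $n$. By (ii) and induction, the $\Gamma_n$ are closed. They decrease and project onto $P$ and $Q$. So $\Gamma=\bigcap\Gamma_n$ projects onto $P$ and $Q$.

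Let $x\in P$. If $x$ lies in no core, it lies in exactly one member of each generation, and their partners shrink to a point. Otherwise let $y$ be its image in the first core containing it. All later members containing $x$ have it as a boundary point. By (i), their partners contain $y$ and their maps $g$ send $x$ to $y$. In both cases $x$ has a single image under $\Gamma$. By symmetry and compactness, $\Gamma$ is the graph of a homeomorphism.

Take one state for each class. From it, a path may enter the transducer for $g$, or an automaton for one of the relations in (iii), whose final states lead to the state of the new class. We take these automata without useless states or empty edges. Every point of $\Gamma$ is read. An infinite path either enters a transducer for some $g$, or codes a limit of points of $\Gamma$. A cycle with an empty label on one side would give infinitely many descendants with the same home. So this is a transducer for $\Gamma$.
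\end{proof}

\section{\textbf{Two matching lemmas}}\label{s7}

An \emph{arrangement} is a nonempty countable linear order labeled by a finite alphabet. It is \emph{definable} if its elements are nodes and its domain, order and labels are definable. The \emph{shuffle} of $W_1,\dots,W_m$ is obtained by coloring $\mathbb Q$ with $m$ dense colors and replacing each point of color $i$ by $W_i$.

\begin{lem}\label{words}
Let $W$ be a definable arrangement. A monadic sentence characterizes it up to isomorphism among arrangements. If $W'$ is an isomorphic definable arrangement, there is a rational isomorphism $W\to W'$.
\end{lem}

\begin{proof}
A \emph{block at $w$} is a maximal interval of $W$ all of whose elements have prefix $w$. By (D3), the elements with prefix $w$ fall into finitely many classes according to how they compare with the remaining elements. So there are finitely many blocks at $w$, and finitely many shapes of blocks. A block is a concatenation of blocks one level down and possibly of $w$ itself. Hence $W$ is the ordered set of leaves of a regular tree.

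By Heilbrunner's theorem \cite{He}, such an arrangement is the value of an expression built from letters by concatenation, $\omega$-power, reversed $\omega$-power and shuffle. The value of every such expression is characterized by a monadic sentence \cite{Th}: inductively, one asserts that there is a suitable partition into intervals, coded as the maximal monochromatic intervals of a two-coloring.

We show by induction on the expression that any two definable arrangements with its value are rationally isomorphic. By (D1), both have definable partitions into intervals that witness the last operation. Locate each interval at the longest common prefix $w$ of its elements. It contains $w$ or meets two blocks one level down, so finitely many intervals are located at $w$. The intervals therefore have finitely many shapes, and the induction hypothesis applies to each corresponding pair of shapes. By concatenation, it remains to match the two quotient arrangements, which are definable. These are finite, or of type $\omega$ or its reverse with one letter, or shuffles of letters.

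\emph{Type $\omega$.} Each level has exactly one infinite block, and its shape determines the next one. These shapes are eventually periodic. So the map sending $0^n$ to the $n$-th element is rational, and we compose two such maps. The reversed case is the same.

\emph{Shuffle of letters.} A \emph{segment} is a nonempty set obtained from a block by deleting its end points. In each shape of segment choose, by (D1), a definable \emph{gap}, that is, a cut with no adjacent element. Admit also the segments of the two halves, regarded as definable arrangements. There are still finitely many shapes. Going far enough down, fix for each shape an \emph{expansion}
$$I=I_0m_1I_1\cdots m_kI_k$$
into segments at deeper nodes, where each separator $m_j$ is an element or a gap, and every letter occurs as a separator. If $k$ is large, some $I_j$ is one of the original segments. By cutting it we make a gap occur too.

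A \emph{string} is a subproduct, beginning and ending with a segment, of an expansion whose last segment may have been expanded once more. Strings have finitely many shapes. A \emph{position} consists of a string $I_0m_1\cdots m_kI_k$ in one arrangement and a segment $J$ in the other. If $k=0$, first replace the string by its expansion. Expand $J$ and cut at a separator $m_1'$ of the same sort as $m_1$. Expand the last segment, cut inside that expansion at a separator $m_2'$ of the sort of $m_2$, and continue. We obtain $J=J_0m_1'J_1\cdots m_k'J_k$ with strings $J_j$. Match $m_j$ with $m_j'$ and pass to the positions $(J_j,I_j)$.

Start from $(W,W')$. Both sides descend at least once in every two moves, so every element is eventually matched. The result is an isomorphism. It is rational, since positions have finitely many shapes and each move appends fixed words to their two nodes.
\end{proof}

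The \emph{limit set} of an infinite set $L$ of nodes consists of the limits of cells $X_u$ along sequences of distinct $u\in L$.

\begin{lem}\label{clouds}
Let $L,L'$ be infinite regular sets of indexed nodes in $X,Y$. Let $g$ be a rational homeomorphism between closed subsets which maps the limit set $A$ of $L$ onto that of $L'$. Then there is a rational bijection $\beta:L\to L'$ such that $X_u\to x$, along distinct $u$, implies $Y_{\beta(u)}\to g(x)$.
\end{lem}

\begin{proof}
Let $\Omega(L)$ be the set of addresses all of whose prefixes have infinitely many extensions in $L$. Then $A=\pi(\Omega(L))$.

First suppose that $X=Y$, $g$ is the identity and $\Omega(L)=\Omega(L')$. Let $T$ be the tree of prefixes of this set. Attach each element of $L$ and $L'$ to its longest prefix in $T$. By K\"onig's lemma, a node carries finitely many elements. Below every node of $T$ there are elements of both sets. So $T$ can be partitioned into downward rays, each carrying infinitely many elements of both. By (D1) and (D2), we may take the partition regular, with finitely many eventually periodic shapes. On each ray, match the $n$-th element of $L$ with the $n$-th element of $L'$. This is rational, and the common prefixes of matched nodes have lengths tending to infinity.

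Next, let $M\subset A$ be a countable set with a regular code, whose addresses in $\Omega(L)$ are dense in $\Omega(L)$. Give the set of these addresses a regular code too. The nodes on its rays form a set $L''$ with $\Omega(L'')=\Omega(L)$, so we can match $L$ with $L''$. Number the nodes along each ray, and interleave the boundedly many rays belonging to one point of $M$. By (D3), this gives a rational bijection
$$L\longrightarrow\{t0^n;\ t\text{ a tag of }M,\ n\in\N\},$$
where $0$ is a new letter. The distance from $X_u$ to the point tagged in its image tends to $0$.

By (D1), there are such sets $M_1$ for $L$ and $M_2$ for $L'$. Transducers preserve B\"uchi languages, so $M=M_1\cup g^{-1}(M_2)$ and $g(M)$ are definable and have regular codes. The bijection between their tags is rational. To see this, run the saturated transducer of $g$ together with automata recognizing the tagged addresses, and discard the letters after the tags. Now compose with the bijections obtained for $(L,M)$ and $(L',g(M))$.
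\end{proof}

\section{\textbf{Connected p.c.f.\ systems}}\label{s8}

\begin{prop}\label{conn}
Let $X,Y$ be connected p.c.f.\ systems, each with a list of $r$ definable closed subsets, called \emph{marks}. If some homeomorphism $X\to Y$ preserves the marks, then some rational homeomorphism does.
\end{prop}

We may assume that $X$ is not a point. Every point has arbitrarily small neighborhoods with boundedly many frontier points. Hence all subcontinua are locally connected, and their connected open subsets are arcwise connected \cite[\S\S50--51]{Ku}. Removing a finite set from a subcontinuum leaves finitely many components. A cell has finitely many components, since each meets its boundary unless the cell is $X$.

A \emph{piece} is a nondegenerate subcontinuum $P$ with a finite set $\partial P\subset P$ containing its frontier, such that no single point of $\partial P$ separates $P$. Write $Z_P(a,b)$ for the intersection of all arcs in $P$ from $a$ to $b$. It is a closed set, ordered from $a$ to $b$.

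\subsection{A normal form}
To \emph{split} a continuum $C$ at a finite set $B$, take the points $b\in B$ in turn, and replace each continuum $Q$ obtained so far by the closures of the components of $Q\setminus\{b\}$. By induction, the resulting \emph{parts} meet only in $B$, and each contains every arc of $C$ whose ends it contains. No point of $B$ separates a part. A nondegenerate subcontinuum that no point of $B$ separates lies in exactly one part.

\begin{lem}\label{normal}
$X$ carries a p.c.f.\ system in which every cell $R$ is a piece properly containing its children, and the pull-backs of the marks depend only on the state. Moreover, if $\#\partial R\ge3$, no point separates two points of $\partial R$ in $R$.
\end{lem}

\begin{proof}
Refine the states according to the marks. Let $C$ be a nondegenerate component of a cell, and let $\partial C$ be its intersection with the boundary of the cell. A point $x\in C\setminus\partial C$ is a \emph{gate} if, for some partition $\partial C=B_1\sqcup B_2$ into nonempty sets, $x$ lies on all arcs of $C$ from $B_1$ to $B_2$, and no other point lies on all arcs from $B_1$ to $x$.

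Suppose the arcs from $B_1$ to $B_2$ have common points, and let $x$ be the first of these along one such arc. Every arc from $B_1$ to another common point contains $x$, since otherwise $x$ could be bypassed. No point but $x$ lies on all arcs from $B_1$ to $x$. So the partition has at most one gate, and $x$ is that gate unless $x\in\partial C$. Let $B(C)$ be the finite set formed by $\partial C$ and the gates.

Let $C'\subset C$ be a nondegenerate component of a child cell. We claim that $B(C)\cap C'\subset B(C')$. Take a gate $x\in C'\setminus\partial C'$ of $C$. Let $B_1'$ be the set of points of $\partial C'$ joined to $B_1$ in $C\setminus\{x\}$, and let $B_2'$ be the rest. An arc from $B_1$ to $B_2$ meets $\partial C'$ before and after $x$, so both sets are nonempty. They are separated by $x$. Every arc from $B_1$ to $x$ ends with an arc in $C'$ from $B_1'$ to $x$. So $x$ is a gate of $C'$.

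Take as new cells the parts $Q$ of all $C$ split at $B(C)$, with $\partial Q=Q\cap B(C)$. By the claim they are nested, and they form a p.c.f.\ system of pieces. Passing to a power makes children proper.

Suppose $\#\partial Q\ge3$ and $y$ separates two points of $\partial Q$. Then $y\notin\partial Q$, and $y$ separates some $b_3\in\partial Q$ from two other points $b_1,b_2\in\partial Q$. Each $b_i$ is joined to $\partial C$ by an arc $\gamma_i$, possibly degenerate, meeting $Q$ only in $b_i$. Indeed, if $b_i$ is a gate, two components of $C\setminus\{b_i\}$ meet $\partial C$, and only one meets $Q$. The $\gamma_i$ are disjoint, since $Q$ contains all arcs between its points.

Let $B_2$ be the part of $\partial C$ in the component of $C\setminus\{y\}$ containing $b_3$, and let $B_1$ be the rest. The first common point $x$ of the arcs from $B_1$ to $B_2$ lies on all arcs from $B_1$ to $y$. So $x\in(\gamma_1\cup Q)\cap(\gamma_2\cup Q)=Q$. For each $b\in\partial Q$, one of $b_1,b_2$ is joined to $y$ in $Q\setminus\{b\}$, so $x\ne b$. Thus $x$ is a gate in $Q\setminus\partial Q$, which is impossible.
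\end{proof}

Until the proof of Proposition \ref{conn}, cells refer to this normal form. If $\partial P=\{a,b\}$, write $Z(P)=Z_P(a,b)$, and call $P$ a \emph{chain} if $Z(P)\ne\partial P$.

\begin{lem}\label{serial}
Let a piece $P$ be a union of cells of level $n$, and let $a,b\in P$ be vertices of level $n$. If the interior of a cell $R$ of level $n$ meets $Z_P(a,b)$, then $R$ is a chain and $Z(R)=Z_P(a,b)\cap R$.
\end{lem}

\begin{proof}
Let $x\in R^\circ\cap Z_P(a,b)$. The first and last points in $R$ of an arc from $a$ to $b$ are distinct points of $\partial R$. The portion between them may be replaced by any arc of $R$ with the same ends. So $x$ separates them in $R$, and $\#\partial R=2$ by Lemma \ref{normal}. Every arc from $a$ to $b$ passes through $x$, and hence crosses $R$ from one boundary point to the other. With the replacement just described, this gives the equality.
\end{proof}

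\subsection{A family of pieces}
Let $P$ be a chain. The closure of a component of $P\setminus Z(P)$ meets $Z(P)$ in one point or in two consecutive points. A \emph{bead} of $P$ is the closure of one component of the first kind, or of the union of all components attached to one pair. It is a piece, with boundary its intersection with $Z(P)$, and it is not a chain.

If a cell $P$ is a chain, a child cell is \emph{serial} if its interior meets $Z(P)$. All other cells are non-serial. By Lemma \ref{serial}, a serial child is a chain and its beads are beads of $P$. No point of $Z(P)$ separates a non-serial child, so such a child lies in a single bead. Since cells shrink, every bead of $P$ is a union of non-serial children of one cell, which is $P$ or an iterated serial child.

Let $\cF$ consist of the non-serial cells and the beads of those that are chains, each listed with every enumeration of its boundary. For a cell $P\in\cF$ put $\widehat P=P$. For a bead which is not a cell with the same boundary, let $\widehat P$ be the cell whose children compose it. In both cases $P^\circ\subset\widehat P^\circ$, and each cell is $\widehat P$ for boundedly many $P$. The \emph{type} of $P$ is the state of $\widehat P$ together with the shape of $P$ in it. There are finitely many types.

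Let the tuple $\tau(P)$ list $\partial P$ and then one vertex in each component of $P^\circ$, chosen according to the type. It determines $P$, because the components of $P^\circ$ are components of $X\setminus\partial P$. Let $m(P)$ be its last entry. Fix $n_0\ge1$ such that all entries are vertices $n_0$ levels below $\widehat P$. A \emph{link} is a pair $(P,t)$ with $P\in\cF$ and $t$ an entry of $\tau(P)$. Put $Z(P,t)=Z_P(m(P),t)$.

\begin{lem}\label{cross}
\emph{(i)} Each point belongs to $Z(P,t)\setminus\{t\}$ for boundedly many links, and equals $m(P)$ for boundedly many $P$.

\emph{(ii)} For a finite set $S\subset X$, consider the links $(P,t)$ such that $S$ meets every arc in $P$ from $m(P)$ to $t$. The number of points $t$ occurring in them is bounded in terms of $\#S$.
\end{lem}

\begin{proof}
(i) In both cases the point $x$ is in $P^\circ\subset\widehat P^\circ$, and at each level it is interior to at most one cell. Let $\ell$ be the least level of such a $\widehat P$. It suffices to show that the others have level at most $\ell+n_0$. This is clear if $x$ is a vertex of level $\ell+n_0$. Otherwise, by Lemma \ref{serial}, every deeper cell $R$ with $x\in R^\circ$ is serial and has $x\in Z(R)$. Such a cell is not in $\cF$, and $x$ is not interior to its beads.

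(ii) For a link, the cells below $\widehat P$ which meet every arc in $P$ from $m(P)$ to $t$ form a prefix-closed regular language. There are finitely many such languages, and their infinite branches code points of $Z(P,t)$. By the pumping lemma there is $n_1$ with the following property: if such a cell is at least $n_1$ levels below $\widehat P$, its $n_1$-th ancestor meets $Z(P,t)$.

The cells meeting $S$ form a tree with boundedly many branches, hence boundedly many branching nodes. Let $S'$ be the union of $S$ and the boundaries of the $n_1$-th ancestors of these nodes. Take a link as in (ii). If there is no branching at or below $\widehat P$, then $S\cap\widehat P$ is a single point, which lies in $Z(P,t)$. Otherwise the first branching cell $R$ at or below $\widehat P$ contains $S\cap\widehat P$. Except for boundedly many links, $R$ is at least $n_0+n_1$ levels below $\widehat P$. Its $n_1$-th ancestor then meets $Z(P,t)$, and by Lemma \ref{serial} so does the boundary of that ancestor.

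So, with boundedly many exceptions, $Z(P,t)$ meets $S'$. By (i), either $t\in S'$ or the link is one of boundedly many.
\end{proof}

\subsection{Realizations}
We give each type a \emph{rule}. If $P\in\cF$ is not a chain, its children are the children of $\widehat P$ that compose it, and its core is the union of their boundaries. The rule records this finite configuration: the core, the marks at its points, the enumerated boundaries and the types of the children.

If $P$ is a chain, its core is $Z(P)$ and its children are its beads, with boundaries in increasing order. Call a countable set $M\subset Z(P)$ \emph{admissible} if it contains $\partial P$, the boundaries of the beads and all pairs of consecutive points, and is dense in $Z(P)$ and in the intersection of $Z(P)$ with each mark. Label $z\in M$ by the marks containing it and the multiset of types of the beads whose first boundary point is $z$. By (D1), there is an admissible set with a regular code. The rule says that some admissible set gives an arrangement isomorphic to this one.

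A \emph{realization} in a marked connected p.c.f.\ system $Y$ is a family of typed pieces, containing $Y$ with the type of $X$, such that:
\begin{itemize}
\item each member meets the same marks as the pieces of its type in $\cF$, and decomposes into a core and members according to its rule;
\item each node is the home of finitely many members, the home being the deepest node whose cell contains the member.
\end{itemize}

\begin{lem}\label{real}
If there is a mark-preserving homeomorphism $h:X\to Y$, then $Y$ has a definable realization.
\end{lem}

\begin{proof}
Identify $X$ with $Y$ by $h$. Cells and nodes now refer to $Y$.

\emph{Step 1: $\cF$ is a realization.} Only the last condition needs proof. Suppose infinitely many members lie in no cell of level $n$. Their diameters tend to $0$. So there are a vertex $v$ and cells $C_1\ne C_2$ of level $n$ such that infinitely many $P$ contain $v$, contain no other vertex of level $n$, and meet both $C_i\setminus\{v\}$. Then $v$ separates $P$, so $v\in P^\circ$, and each $P\cap C_i$ is a nondegenerate continuum. Fix one such member $P_0$. If $P$ is much smaller, each $P_0\cap C_i$ meets $\partial P$, and $v$ separates these two boundary points in $P$. Thus $v\in Z(P,t)\setminus\{t\}$ for infinitely many links, contrary to Lemma \ref{cross}(i).

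\emph{Step 2: $\cF$ is definable with set parameters.} We use colored subtrees, like the guidance systems of \cite{BP}. Code the countable set of all entries of the tuples. For each entry $t$, let $T_t$ be the subtree formed by the geodesics joining its chosen address to those of the points $m(P)\ne t$, over all links $(P,t)$.

If a geodesic passes through $w$, then some $u$, equal to $w$ or a child of $w$, is a prefix of exactly one of its ends. Every arc between the two points then meets $\partial Y_u$. By Lemma \ref{cross}(ii), each node lies in at most $n$ subtrees $T_t$, for some fixed $n$.

Color the nonempty subtrees in order of the levels of their top nodes. An earlier subtree which meets or is adjacent to the current one contains its top node or the parent of that node. So with $2n$ colors we can make each $T_t$ a connected component of the union of the subtrees of its color.

Record that color at the tag of $t$. At the tag of $m$, record the type of $P$ and the colors of the other entries of $\tau(P)$, for the boundedly many $P$ with $m(P)=m$. An entry of color $i$ is then recovered as the only point of color $i$ whose address is an end of the same $i$-colored component as the address of $m$. So a formula with finitely many set parameters defines the typed tuples.

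\emph{Step 3.} By Lemma \ref{words}, the assertion that this formula defines a realization is a monadic property of the parameters. It is satisfiable by Steps 1 and 2. By (D1), it holds for regular parameters.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{conn}}]
By Lemma \ref{real}, both $X$, with its original cells, and $Y$ have definable realizations. Include in the shape of a member the pull-backs of the marks and of all members inside its home cell. By (D2) there are finitely many shapes. For each shape make, by (D1),  a regular choice of children and, for a chain, of a coded admissible set obeying the rule. This gives two hierarchies. Match members of equal type, the classes being the pairs of shapes.

For non-chains, the rule supplies the finite data of Lemma \ref{assemble}. For two chains, Lemma \ref{words} gives a rational isomorphism between the tags of the admissible sets. Each core is the order completion of its admissible set. So the isomorphism extends to a homeomorphism $g$ of the cores, which preserves the marks by density. Append the eventually periodic rays to a trimmed automaton for the isomorphism. Its infinite paths then code the closure of the graph on the admissible sets, so $g$ is rational.

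Match the beads beginning at $z$ with those beginning at $g(z)$ according to type, breaking ties lexicographically. By (D3), this is rational on homes. Condition (ii) of Lemma \ref{assemble} holds because beads shrink and contain their boundary points.

The resulting rational homeomorphism preserves the marks on all cores. Any other point lies in a mark exactly when all members containing it meet that mark, which depends only on their types.
\end{proof}

\section{\textbf{Proof of Theorem \ref{C}}}\label{s9}

Let $X,Y$ be homeomorphic p.c.f.\ systems, and regard $Z=X\sqcup Y$ as one system. We color its components in the spirit of Pierce's theory of zero-dimensional spaces of finite type \cite{Pi}.

A component $C$ is \emph{principal} if it contains a vertex. In that case let $w(C)$ be the deepest node with $C\subset Z_{w(C)}^\circ$. Then $C$ contains a vertex of level $|w(C)|+1$, so principal components have finitely many shapes. Every other component is a point with a unique address. Given a coloring of the components, let $A_\sigma(C)$ be the set of points of $C$ at which other components of color $\sigma$ accumulate.

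\begin{lem}\label{color}
There is a finite definable coloring, invariant under all homeomorphisms of $Z$, such that two components of the same color have a homeomorphism preserving all the sets $A_\sigma$.
\end{lem}

\begin{proof}
Start with one color, and repeatedly refine by the homeomorphism type of $(C,(A_\sigma(C))_\sigma)$. Each coloring is invariant. Define the \emph{class} of a principal component to be the state of $w(C)$ together with its shape. The class of any other component is the set of states visited infinitely often by its address. There are finitely many classes, all definable. It suffices to prove that each coloring is constant on classes, since the process then stops.

Two principal components of one class have clopen neighborhoods related by a homeomorphism which preserves classes. For a non-principal point $x$, a class accumulates at $x$ exactly when every cell containing $x$ has another component of that class in its interior. It is enough to test the cells whose states recur infinitely often, and the number of interior components of a class depends only on the state. So the classes accumulating at $x$ depend only on the class of $x$. The assertion follows by induction.
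\end{proof}

Refine the states so that they determine the pull-backs of the colors. For each non-root state and each color present in it, add to the boundary a definable point of that color. Add also all its preimages under the cell maps; these are finitely many, since its addresses are eventually periodic. We now use this enlarged system and keep the coloring. A clopen set containing a component of some color now contains a principal one of that color.

An \emph{anchored set} $(P,C)$ is a clopen set $P$ with a principal component $C\subset P$, its \emph{anchor}, such that $A_\sigma(C)\ne\emptyset$ for every color $\sigma$ occurring in $P\setminus C$. This last condition holds for all small clopen neighborhoods of any component. By Lemma \ref{color}, it persists if the component is replaced by another of the same color in $P$. By compactness we get:

\smallskip
$(*)$ Every clopen set has a finite partition into anchored sets such that each color occurring in it is the color of an anchor.
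\smallskip

\begin{lem}\label{dust}
Any finite collection of anchored sets belongs to a hierarchy of anchored sets with finitely many shapes, in which boundaries are empty and cores are anchors. The shape of $(P,C)$ determines the regular set of relative homes and shapes of its children. The children with anchor color $\sigma$ accumulate exactly on $A_\sigma(C)$, and there are none if this set is empty.
\end{lem}

\begin{proof}
A \emph{cluster of level $m$} is a minimal nonempty union of cells of level $m$ which is disjoint from the other cells of that level. Clusters are clopen, any two are nested or disjoint, and those containing a component decrease to it.

Choose $d$ so large that, for every principal $C$, the cluster $B(C)\supset C$ of level $|w(C)|+d$ lies in $Z^\circ_{w(C)}$, is anchored at $C$, and contains no other principal component with the same node. Then
\begin{equation}\label{deeper}
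|w(C')|>|w(C)|\quad\text{for every principal }C'\subset B(C),\ C'\ne C.
\end{equation}

Call a cluster of level $m$ \emph{simple} if it lies in $Z_w^\circ$ for a node with $m-d\le|w|\le m$. Relative to such nodes, simple clusters have finitely many shapes. Let $Q$ be a non-simple cluster, and let $w$ be the deepest node with $Q\subset Z_w^\circ$. Then $Q$ contains a vertex of level $|w|+1$, since otherwise it would lie in the interior of one child. So $Q$ contains a principal $C'$ with $w(C')=w$. As $m>|w|+d$, both $Q$ and its parent cluster lie in $B(C')$. In particular, $(Q,C')$ is anchored.

For an anchored set $(P,C)$, the maximal clusters in $P\setminus C$ partition this open set. All but finitely many of them have a parent which contains $C$ and lies in $B(C)$. Such a cluster is simple, for otherwise $C\subset B(C')$ and $C'\subset B(C)$, contrary to \eqref{deeper}. If $P$ is itself a cluster inside $B(C)$, there are no exceptions.

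Fix a partition $(*)$ for each shape of simple cluster. The children of $(P,C)$ are the sets in these partitions of its simple maximal clusters, together with its exceptional clusters $(Q,C')$. The former have as home the shortest node which extends the home of $P$ and witnesses simplicity. The latter keep the home of $P$. The initial sets have the root as home.

Exceptional clusters have no exceptional children, so only finitely many shapes arise. Maximality among simple clusters is definable, which gives regularity. The maximal clusters shrink and accumulate only on $C$. With finitely many exceptions, such a cluster contains a child of anchor color $\sigma$ exactly when it contains a component of color $\sigma$. This gives the accumulation sets. The last assertion holds because $P$ is anchored.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{C}}]
By invariance, $X$ and $Y$ have equally many components of each color. Partition both by $(*)$. A color with finitely many components accumulates nowhere, so all its components are anchors. For any other color, we can add one anchor by cutting out a small anchored set that misses the existing anchors. So we may assume that $X$ and $Y$ have equally many anchors of each color.

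Apply Lemma \ref{dust}, and match anchored sets with the same anchor color, the classes being the pairs of shapes. Anchors are connected p.c.f.\ systems with the definable marks $A_\sigma$. By Lemma \ref{color} and Proposition \ref{conn}, each class has a rational homeomorphism of the anchors preserving these marks. For each $\sigma$ with $A_\sigma\neq\emptyset$, Lemma \ref{clouds} matches the children of anchor color $\sigma$.

By Lemma \ref{assemble}, matched sets are rationally homeomorphic. A finite union of these maps is a rational homeomorphism $X\to Y$. The H\"older assertion is Lemma \ref{holder}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ba} C. Bandt: Elementary fractal geometry. 4. Automata-generated topological spaces, \emph{Commun. Math.} \textbf{33} (2025), no. 2.
\bibitem{BG} C. Bandt and S. Graf: Self-similar sets 7. A characterization of self-similar fractals with positive Hausdorff measure, \emph{Proc. Amer. Math. Soc.} \textbf{114} (1992), 995--1001.
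\bibitem{Bar} L. Bartholdi: Monadic second-order logic and the domino problem on self-similar graphs, arXiv:2011.02735.
\bibitem{BRW} B. Boigelot, S. Rassart and P. Wolper: On the expressiveness of real and integer arithmetic automata, \emph{Proc. ICALP 1998}, 152--163.
\bibitem{BP} M. Boja\'nczyk and M. Pilipczuk: Definability equals recognizability for graphs of bounded treewidth, \emph{Proc. LICS 2016}, 407--416.
\bibitem{Co} B. Courcelle: The monadic second-order logic of graphs IV: definability properties of equational graphs, \emph{Ann. Pure Appl. Logic} \textbf{49} (1990), 193--255.
\bibitem{DM} R. Downey and A. Montalb\'an: The isomorphism problem for torsion-free abelian groups is analytic complete, \emph{J. Algebra} \textbf{320} (2008), 2291--2300.
\bibitem{Du} S. Dube: Undecidable problems in fractal geometry, \emph{Complex Systems} \textbf{7} (1993), 423--444.
\bibitem{FM} K. J. Falconer and D. T. Marsh: On the Lipschitz equivalence of Cantor sets, \emph{Mathematika} \textbf{39} (1992), 223--233.
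\bibitem{He} S. Heilbrunner: An algorithm for the solution of fixed-point equations for infinite words, \emph{RAIRO Inform. Th\'eor.} \textbf{14} (1980), 131--141.
\bibitem{HWYZ} L. Huang, Z. Wen, Y. Yang and Y. Zhu: Finite state automata and homeomorphism of self-similar sets, arXiv:2112.02322; see also \emph{Nonlinearity} \textbf{36} (2023), 2541--2566.
\bibitem{JK} T. Jolivet and J. Kari: Undecidable properties of self-affine sets and multi-tape automata, arXiv:1401.0705.
\bibitem{KNRS} B. Khoussainov, A. Nies, S. Rubin and F. Stephan: Automatic structures: richness and limitations, \emph{Log. Methods Comput. Sci.} \textbf{3} (2007), no. 2.
\bibitem{Ki} J. Kigami: \emph{Analysis on Fractals}, Cambridge Univ. Press, 2001.
\bibitem{KR} B. Knaster and M. Reichbach: Notion d'homog\'en\'eit\'e et prolongements des hom\'eomorphies, \emph{Fund. Math.} \textbf{40} (1953), 180--193.
\bibitem{Ku} K. Kuratowski: \emph{Topology}, Vol. II, Academic Press, 1968.
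\bibitem{LLR} K. S. Lau, J. J. Luo and H. Rao: Topological structure of fractal squares, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{155} (2013), 73--86.
\bibitem{LS} H. L\"auchli and C. Savioz: Monadic second order definable relations on the binary tree, \emph{J. Symbolic Logic} \textbf{52} (1987), 219--226.
\bibitem{LR} J. Luo and H. Rao: A survey on the topology of fractal squares, arXiv:2505.00309.
\bibitem{Pi} R. S. Pierce: Compact zero-dimensional metric spaces of finite type, \emph{Mem. Amer. Math. Soc.} \textbf{130} (1972).
\bibitem{Ra1} M. O. Rabin: Decidability of second-order theories and automata on infinite trees, \emph{Trans. Amer. Math. Soc.} \textbf{141} (1969), 1--35.
\bibitem{Ra2} M. O. Rabin: \emph{Automata on Infinite Objects and Church's Problem}, Amer. Math. Soc., 1972.
\bibitem{RWY} H. Rao, Z. Y. Wen and Q. Yuan: Connected p.c.f self-similar fractals satisfying the angle separation condition have conformal dimension 1, arXiv:2303.10320.
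\bibitem{RZ} H. Rao and Y. Zhu: Lipschitz equivalence of fractals and finite state automaton, arXiv:1609.04271.
\bibitem{Ro} H. Rogers: \emph{Theory of Recursive Functions and Effective Computability}, McGraw-Hill, 1967.
\bibitem{Sc} A. Schief: Separation properties for self-similar sets, \emph{Proc. Amer. Math. Soc.} \textbf{122} (1994), 111--115.
\bibitem{TYD} A. Tetenov, I. Yudin and D. Drozdov: Self-similar dendrites with finite boundary and P-sprouts, arXiv:2605.11833.
\bibitem{Th} W. Thomas: On frontiers of regular trees, \emph{RAIRO Inform. Th\'eor. Appl.} \textbf{20} (1986), 371--381.
\bibitem{Wh} G. T. Whyburn: Topological characterization of the Sierpi\'nski curve, \emph{Fund. Math.} \textbf{45} (1958), 320--324.
\bibitem{XX} L. F. Xi and Y. Xiong: Self-similar sets with initial cubic patterns, \emph{C. R. Acad. Sci. Paris, Ser. I} \textbf{348} (2010), 15--20.
\end{thebibliography}
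\end{document}
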